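\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
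\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}

\title{Blow-up with prescribed points and masses\\ for the Zakharov system on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Zakharov system
\[
i\p_tu=-\De u+nu,\qquad \p_{tt}n=\De n+\De|u|^2
\]
on an arbitrary compact Riemannian surface, with Dirichlet or Neumann conditions if there is a boundary.
We construct smooth solutions which blow up at the self-similar rate at any given finite set of interior points, and concentrate there any given masses larger than the ground state mass.
Under Neumann conditions, boundary points are also allowed, and the threshold there is halved.
No curvature condition is needed.
For isolated singularities with this rate, these ranges of masses are optimal.
\end{abstract}

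\section{Introduction}

Let $(\Sigma,g)$ be a smooth compact connected Riemannian surface, possibly with boundary, and let $\De$ be its Laplace--Beltrami operator.
The subject of this paper is the Zakharov system
\begin{equation}\label{Z}\tag{Z}
\left\{
\begin{aligned}
&i\p_tu=-\De u+nu,\\
&\p_{tt}n=\De n+\De|u|^2
\end{aligned}
\right.
\end{equation}
for a complex function $u$ and a real function $n$.
If $\p\Sigma\ne\emptyset$, we impose either $u=n=0$ (Dirichlet case) or $\p_\nu u=\p_\nu n=0$ (Neumann case) on $\p\Sigma$.
Flat tori and smooth bounded planar domains are examples.

The system is Zakharov's model \cite{Z} for Langmuir waves in a plasma, with $u$ the envelope of the electric field and $n$ the fluctuation of the ion density.
Blow-up corresponds to the collapse of a density cavity in which the field is trapped.
The mass $\norm{u(t)}_{L^2}^2$ is conserved, and the energy space for $(u,n,n_t)$ is $H^1\times L^2\times H^{-1}$; for the Cauchy theory see \cite{BC} on $\R^2$ and \cite{Ki} on $\T^2$.
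Dropping $\p_{tt}n$ leads to the mass-critical nonlinear Schr\"odinger equation (NLS) $i\p_tu=-\De u-|u|^2u$.
The relevant threshold for both equations is
\[
M_Q:=\norm{Q}_{L^2(\R^2)}^2,
\]
where $Q\in H^1(\R^2)$ is the positive radial solution of $-\De Q+Q=Q^3$.

On $\R^2$, Glangetas and Merle \cite{GM1,GM2} found a branch of exact self-similar blow-up solutions of \eqref{Z}, studied the masses that can concentrate, and excluded blow-up at mass at most $M_Q$.
Merle \cite{Me96} proved that the self-similar rate $(T-t)^{-1}$ is a lower bound for every blow-up solution.
Ghoul, Liu and Masmoudi \cite{GLM} have recently shown that the self-similar solutions with mass close to $M_Q$ are stable, and Liu \cite{Liu} has proved finite time blow-up for regular radial data of negative energy.

On $\T^2$, Kishimoto and Maeda \cite{KM} proved that for every $M>M_Q$ there is an energy class solution of mass less than $M$ which blows up at one point at the rate $(T-t)^{-1}$.
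They also obtained $p$ blow-up points, each with mass close to $M_Q$, and global existence for mass at most $M_Q$.
Wang \cite{Wang} has since found a different kind of blow-up on tori, below the energy space.
Like the work of Burq, G\'erard and Tzvetkov \cite{BGT} on NLS, the construction in \cite{KM} cuts off an exact Euclidean solution.
It depends on the metric being flat near the blow-up point, which allows the error to be made exponentially small.
For minimal mass blow-up of NLS with variable coefficients, see \cite{BCD,RSz}, where conditions on the coefficients at the blow-up point appear.

We show that \eqref{Z} needs no condition on the geometry and no upper bound on the masses.
Call $x\in\Sigma$ \emph{admissible} if it is an interior point, or if it is a boundary point and we are in the Neumann case.
Put
\[
m_*(x):=M_Q\quad(x\notin\p\Sigma),\qquad m_*(x):=M_Q/2\quad(x\in\p\Sigma).
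\]
The map $(u,n)(t)\mapsto(\bar u,n)(T-t)$ preserves \eqref{Z}, so we let the blow-up occur as $t\downarrow0$.

\begin{Thm}\label{thm:main}
Let $x_1,\dots,x_p$ $(p\ge1)$ be distinct admissible points and let $m_j>m_*(x_j)$ be arbitrary.
Let $u^*\in C^\infty(\Sigma;\C)$ vanish to infinite order at $x_1,\dots,x_p$ and on $\p\Sigma$.
Then there are $T>0$ and a solution $(u,n)\in C^\infty((0,T]\times\Sigma)$ of \eqref{Z} such that, as $t\to0$:
\begin{enumerate}
\item[$(\mathrm{i})$] $|u(t)|^2dx\rightharpoonup\sum_jm_j\de_{x_j}+|u^*|^2dx$ as measures. In particular, $\norm{u(t)}_{L^2}^2=\sum_jm_j+\norm{u^*}_{L^2}^2$.
\item[$(\mathrm{ii})$] $\norm{u(t)}_{H^1}+\norm{n(t)}_{L^2}+\norm{n_t(t)}_{H^{-1}}\sim t^{-1}$. For each $j$ and small $r>0$, both $t\norm{\nabla u(t)}_{L^2(B(x_j,r))}$ and $t\norm{n(t)}_{L^2(B(x_j,r))}$ have positive limits.
\item[$(\mathrm{iii})$] $(u,n)$ extends smoothly to $([0,T]\times\Sigma)\setminus\{(0,x_1),\dots,(0,x_p)\}$, with $u(0,\cdot)=u^*$.
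\end{enumerate}
If $\p\Sigma=\emptyset$ or in the Neumann case, one can also require $\int_\Sigma n_t=0$.
If all $x_j$ are interior and $g$ is flat near them, one can in addition require $n(0,\cdot)=0$.
\end{Thm}

The choice $\Sigma=\T^2$, $u^*=0$, with $m_j$ close to $M_Q$, recovers the blow-up theorem of \cite{KM} and its multi-point corollary, now with smooth solutions.
The choice $p=1$, $u^*=0$ gives the following.

\begin{Cor}\label{cor:mass}
On every compact surface and for every $M>M_Q$, there is a smooth solution of \eqref{Z} of mass exactly $M$ whose whole mass collapses in finite time to any given interior point.
In the Neumann case the same holds for every $M>M_Q/2$ and any given boundary point.
\end{Cor}

To our knowledge, these are the first blow-up solutions of \eqref{Z} at points of nonzero curvature, and the first at boundary points.
The second theorem is a converse. It applies to each blow-up point separately.

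\begin{Thm}\label{thm:conc}
Let $(u,n)$ be a smooth solution of \eqref{Z} on $(0,T]\times\Sigma$ and let $x_0$ be admissible.
Suppose that $(u,n)$ extends smoothly to $([0,T]\times B(x_0,2r_0))\setminus\{(0,x_0)\}$ and that $\norm{\nabla u(t)}_{L^2(B(x_0,r_0))}$ is unbounded. Then
\[
m:=\lim_{r\to0}\lim_{t\to0}\int_{B(x_0,r)}|u(t)|^2\,dx\ \ge\ m_*(x_0).
\]
The inequality is strict if $\norm{\nabla u(t)}_{L^2(B(x_0,r_0))}\lesssim t^{-1}$.
\end{Thm}

\begin{Cor}\label{cor:iff}
Let $x_1,\dots,x_p$ and $u^*$ be as in Theorem~\ref{thm:main}, and let $m_1,\dots,m_p\ge0$.
A solution with properties $(\mathrm i)$--$(\mathrm{iii})$ exists if and only if $m_j>m_*(x_j)$ for every $j$.
\end{Cor}

\begin{Rem}
The vanishing of $u^*$ at the blow-up points is a hypothesis of Bourgain--Wang type \cite{BW}, and we have not removed it.
We do not decide whether blow-up can occur at a Dirichlet boundary point, and we make no claim about stability.
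\end{Rem}

Two difficulties arise in the proof of Theorem~\ref{thm:main}.
First, curvature produces errors of power size in the core of the singularity.
We remove them by an expansion in powers of $t$ and $\log t$.
The logarithms absorb any resonances, so no nondegeneracy of the profile is needed beyond the positivity of its Schr\"odinger component.
Second, the remaining error is $O(t^J)$ for every $J$, but need not be exponentially small.
The energy inequality of \cite{KM} has a coefficient of size $t^{-5/3}$ and cannot absorb such an error.
We prove an energy inequality with the scale invariant coefficient $Ct^{-1}$, for profiles of any mass.

Several of our tools have predecessors.
The closest is Yin's construction \cite{Yin} of radial supersonic collapse on $\R^3$, which combines logarithmic expansions, analytic Fredholm theory, Borel summation and a backward energy estimate.
We use the same general scheme.
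In \cite{Yin} the term $\De n$ is of lower order and the linear problems are radial, whereas here they are nonradial, contain the full wave operator, and must be solved smoothly across the light cone and up to the boundary.
Eliminating the Schr\"odinger component by an elliptic inverse also appears in \cite{KS,GLM}.
Constructing solutions by compactness from the blow-up time goes back to Merle \cite{Me90}, and localized masses in an energy functional are used in \cite{MMT}.
Differentiating in time to avoid the loss of derivatives is taken from Ozawa and Tsutsumi \cite{OT}.
The proof of Theorem~\ref{thm:conc} localizes ideas from \cite{GM2,Me96}.

Section~\ref{sec:form} reduces Theorem~\ref{thm:main} to two statements: the existence of an approximate solution, proved in Section~\ref{sec:approx}, and the solvability of a perturbed equation, proved in Section~\ref{sec:energy}.
Section~\ref{sec:conc} contains the proof of Theorem~\ref{thm:conc}.
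The appendix treats the Euclidean profiles.

We end with some notation.
We write $\norm{\cdot}$ for the $L^2$ norm, $\ip{f}{h}=\int f\bar h$, $\jb y=(1+|y|^2)^{1/2}$ and $\Box=\p_t^2-\De$.
On $\Sigma$ we set $\norm{f}_{H^{-1}}=\norm{(1-\De)^{-1/2}f}$, with the boundary condition in force.
A quantity is $O(t^\infty)$ if it is $O(t^J)$ for every $J$.
A smooth function on $(0,T]\times\Sigma$ is \emph{negligible} if it and all its derivatives in $(t,x)$ are $O(t^\infty)$, uniformly in $x$.
Implicit constants may depend on $\Sigma$, $x_j$, $m_j$, $u^*$ and the order of differentiation.

\section{Formulation}\label{sec:form}

Put $E=y\cdot\nabla_y$. The pair
\begin{equation}\label{exact}
\Big(t^{-1}e^{-i\om/t+i|x|^2/(4t)}P(x/t),\ \ t^{-2}N(x/t)\Big)
\end{equation}
solves \eqref{Z} on $\R^2$ if the real functions $P,N$ satisfy
\begin{equation}\label{profile}
(-\De+\om+N)P=0,\qquad (E+3)(E+2)N=\De(N+P^2)\qquad\text{on }\R^2.
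\end{equation}

\begin{Prop}\label{prop:profile}
For every $m>M_Q$ there are $\om>0$ and a radial solution $(P,N)\in\cS(\R^2)\times C^\infty(\R^2)$ of \eqref{profile} with $P>0$, $\norm P^2=m$ and $|N(y)|\lesssim\jb y^{-3}$.
\end{Prop}

These are the profiles of Glangetas and Merle \cite{GM1,GM2}, and we claim no novelty for them.
They are usually quoted only for $m$ near $M_Q$, so the appendix proves the statement in the form we need.

The operator $H=-\De+\om+N$ has essential spectrum $[\om,\infty)$ and a positive null function $P$.
Hence $0$ is its lowest eigenvalue and is simple and isolated. It follows that
\begin{equation}\label{Hcoer}
\ip{H\phi}{\phi}\ge c\norm{\phi}_{H^1}^2-C|\ip{\phi}{P}|^2,\qquad\phi\in H^1(\R^2),
\end{equation}
with $c>0$. By even reflection this also holds on a half-plane, with the left side read as a quadratic form.

Choose disjoint charts centered at the points $x_j$, with coordinates $x=(x^1,x^2)\in D_j$ in which $g(0)$ is the identity.
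At an interior point, $D_j=\R^2$.
At a boundary point, $D_j=\{x^2\ge0\}$ and we use boundary normal coordinates, so that the Neumann condition reads $\p_2=0$.
Let $\chi_j$ be a radial cutoff supported in the $j$th chart and equal to $1$ near $x_j$.
By Proposition~\ref{prop:profile} we can fix profiles $(\om_j,P_j,N_j)$ with $\int_{D_j}P_j^2=m_j$.
Put $\rho=(t^2+\operatorname{dist}(x,\{x_1,\dots,x_p\})^2)^{1/2}$.

\begin{Prop}\label{prop:approx}
There are smooth functions $U_0,\dots,U_p$ and a smooth real function $W$ on $(0,1]\times\Sigma$ which satisfy the boundary condition and have the following properties.
\begin{enumerate}
\item[$(\mathrm a)$] The functions $r_j:=i\p_tU_j+\De U_j-WU_j$, $\ \bar U_iU_j$ $(i\ne j)$ and $\Box W-\De\sum_{j=0}^p|U_j|^2$ are negligible. In the Dirichlet case $r_j=0$ on $\p\Sigma$.
\item[$(\mathrm b)$] $U_0$ is smooth on $[0,1]\times\Sigma$ and $U_0(0)=u^*$. For $j\ge1$,
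\[
U_j=\chi_j(x)\,t^{-1}e^{i\theta_j(t)}\Phi^j(t,x/t),
\]
where $\theta_j$ is real, and $(t\p_t)^a(t^2\theta_j'-\om_j)\to0$ and $(t\p_t)^a(\Phi^j-P_j)\to0$ in $\cS(D_j)$ as $t\to0$, for all $a\ge0$.
\item[$(\mathrm c)$] $W$ is smooth up to $t=0$ away from the points $(0,x_j)$, and
\[
|\p_{t,x}^\alpha W|\lesssim\rho^{-2-|\alpha|},\qquad
\Big|\p^\alpha_{t,x}\Big(W-\sum_{j=1}^p\chi_jt^{-2}N_j(x/t)\Big)\Big|\lesssim\rho^{-\frac32-|\alpha|}.
\]
\item[$(\mathrm d)$] If $\p\Sigma=\emptyset$ or in the Neumann case, $\int_\Sigma W_t\to0$ as $t\to0$. If all $x_j$ are interior and $g$ is flat near them, $W(0,\cdot)=0$.
\end{enumerate}
\end{Prop}

Let $U=\sum_{j=0}^pU_j$. By (a), the errors $r_S=i\p_tU+\De U-WU$ and $r_W=\Box W-\De|U|^2$ are negligible.
The pair $(U+f,W+\eta)$ solves \eqref{Z} exactly when $f,\eta$ satisfy the boundary condition and
\begin{equation}\label{pert}
\left\{
\begin{aligned}
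&i\p_tf+\De f=(W+\eta)f+\eta U-r_S,\\
&\Box\eta=\De\big(2\Re(\bar Uf)+|f|^2\big)-r_W.
\end{aligned}
\right.
\end{equation}

\begin{Thm}\label{thm:pert}
For some $T>0$, the problem \eqref{pert} has a negligible solution $(f,\eta)$ on $(0,T]\times\Sigma$ satisfying the boundary condition.
\end{Thm}

We first deduce the main theorem from these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $(u,n)=(U+f,W+\eta)$.
For $j\ge1$ the function $U_j$ is negligible away from $x_j$, so (b) and (c) give (iii).
Since $|u|^2-\sum_j|U_j|^2$ is negligible, (b) and mass conservation give (i).
After rescaling, (b) and (c) yield
\[
t\norm{\nabla u}_{L^2(B(x_j,r))}\to\norm{\nabla P_j}_{L^2(D_j)}>0,\qquad
t\norm{n}_{L^2(B(x_j,r))}\to\norm{N_j}_{L^2(D_j)}>0.
\]
Next, $\p_t(t^{-2}N_j(x/t))=-\dv_x\big(t^{-2}(yN_j)(x/t)\big)$. This vector field is tangent to $\p D_j$ and has $L^2$ norm $O(t^{-1})$.
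The rest of $W_t$ is $O(\rho^{-5/2})$, hence $O(t^{-1})$ in $L^{4/3}\subset H^{-1}$.
Thus $\norm{n_t}_{H^{-1}}\lesssim t^{-1}$, which completes (ii).
The last two assertions follow from (d), because $\int n_t$ is conserved in the closed and Neumann cases.
\end{proof}

\section{Approximate Solution}\label{sec:approx}

We work in one chart and drop the index $j$.
In this section $\De$ and $\Box$ are Euclidean, and $\De_g$, $\Box_g$ are the operators of the metric.
We take $\rho=|(t,x)|$, and set $\ell=\log t$, $y=x/t$ and $\HH=([0,\infty)\times D)\setminus\{0\}$.

Let $\cS_\ell$ be the space of polynomials in $\ell$ with coefficients in $\cS(D)$.
For an integer $d$, let $\cA_d$ be the space of polynomials $\Psi(\ell,y)$ in $\ell$, with smooth real coefficients, for which $t^d\Psi(\log t,x/t)$ extends smoothly to $\HH$.
Such an extension is a finite sum
\begin{equation}\label{polyhom}
\sum_a(\log\rho)^ah_a,\qquad h_a\in C^\infty(\HH)\text{ homogeneous of degree }d.
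\end{equation}
Indeed, $\log t=\log\rho-\log\jb y$ gives this form for $t>0$, and the $h_a$ are recovered, starting with the top one, by applying powers of $t\p_t+x\cdot\nabla-d$.
The real elements of $\cS_\ell$ are exactly the elements of $\cA_d$ for which all $h_a$ vanish to infinite order at $t=0$.
The coefficients of any element of $\cA_d$ lie in the space $\cO$ of smooth functions all of whose derivatives grow at most polynomially.

We shall use Poisson's formula, with the measure $d\lambda(\xi)=(2\pi)^{-1}(1-|\xi|^2)^{-1/2}d\xi$ on the unit disc.

\begin{Lem}\label{lem:ext}
Let $D=\R^2$ and $n\in C^\infty((0,\infty)\times\R^2)$. If $h=\Box n$ extends smoothly to $\HH$, then so does $n$.
\end{Lem}

\begin{proof}
Solve backward from $t=1$. Then $n$ is the sum of a smooth free wave and
\[
\int_t^1(s-t)\int h\big(s,x+(s-t)\xi\big)\,d\lambda(\xi)\,ds.
\]
For $(t,x)\in\HH$ near a point $(0,x')$ with $x'\ne0$, the argument of $h$ stays in a compact subset of $\HH$.
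\end{proof}

Applied to \eqref{exact}, the lemma gives $N\in\cA_{-2}$. Now define
\[
\cL(z)=(z-E-3)(z-E-2)-\De,
\]
so that $\Box\big(t^{z-2}\Psi(\ell,y)\big)=t^{z-4}\cL(z+\p_\ell)\Psi$.
Each order of the expansion leads to the following linear problem.

\begin{Lem}\label{lem:linear}
Let $k\ge1$, $F\in\cS_\ell$, $G\in\cA_{k-4}$ and $b\in\R[\ell]$. There are $\Phi\in\cS_\ell$, $\Psi\in\cA_{k-2}$ and $\Omega\in\C[\ell]$ such that
\begin{equation}\label{linear}
H\Phi+(\Psi+\Omega)P=F,\qquad \cL(k+\p_\ell)\Psi-2\De(P\Re\Phi)=G,\qquad\Re\int_D\Phi P=b,
\end{equation}
and $\p_2\Phi=\p_2\Psi=0$ on $\p D$ if $D$ is the half-plane.
\end{Lem}

\begin{proof}
In Steps 1--3 we take $D=\R^2$.

{\bf Step 1: elimination of $\Phi$.}
Let $R$ be the inverse of $H$ on $P^\perp$, extended by $RP=0$. It maps $H^s$ to $H^{s+2}$ for $s\ge0$.
It also preserves $\cS$: write $HR\phi$ as $(-\De+\om)R\phi+NR\phi$ and iterate, using $\p^\alpha N=O(\jb y^{-2})$.
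Given $\Psi$, the first and third equations are solved by
\[
\Phi=R(F-\Psi P)+\norm P^{-2}bP,\qquad\Omega=\norm P^{-2}\ip{F-\Psi P}{P}.
\]
The second equation becomes
\begin{equation}\label{reduced}
\big(\cL(k+\p_\ell)+K\big)\Psi=\tilde G,\qquad K\Psi:=2\De\big(PR(P\Psi)\big),
\end{equation}
with a known $\tilde G\in\cA_{k-4}$. The operator $K$ maps $\cO$ into $\cS$.

{\bf Step 2: a right inverse of $\cL(z)$.}
For $\phi\in\cO$, let
\[
w(\si,x)=(1-\si)\int\phi\big(x+(1-\si)\xi\big)\,d\lambda(\xi)
\]
be the free wave with $w=0$ and $\p_\si w=-\phi$ at $\si=1$. For $\Re z<2$ put
\[
S(z)\phi(y)=\int_0^1\si^{1-z}w(\si,\si y)\,d\si .
\]
Then $t^{z-2}(S(z)\phi)(x/t)=\int_t^\infty s^{z-3}w(t/s,x/s)\,ds$.
Applying $\Box$ to this integral leaves only the endpoint term $t^{z-4}\phi(x/t)$. Hence $\cL(z)S(z)\phi=\phi$.

Write the Taylor expansion of $w$ at $(0,0)$ as $w=\sum_{i<J}w_i+\tilde w_J$, with $w_i$ a homogeneous polynomial of degree $i$. Then
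\begin{equation}\label{cont}
S(z)\phi(y)=\sum_{i<J}\frac{w_i(1,y)}{i+2-z}+\int_0^1\si^{1-z}\tilde w_J(\si,\si y)\,d\si .
\end{equation}
Every $y$-derivative of $\tilde w_J(\si,\si y)$ is bounded by $\si^J$ times a polynomial in $\jb y$.
So \eqref{cont} continues $S(z)\phi$ meromorphically to $\Re z<J+2$, and thus to $\C$, with values in $\cO$.
The identity $\cL(z)S(z)\phi=\phi$ persists.

Now let $s\ge3$ be an integer and $\norm\phi_{H^s}\le1$, so that $w=|\nabla|^{-1}\sin((1-\si)|\nabla|)\phi$.
The derivatives of $w$ of order at most $s+1$ are bounded in $L^2_x$ for $0\le\si\le1$. Those of order at most $s-1$ are therefore bounded and continuous.
With $J=s-1$ we get
\begin{align*}
|\p_y^\alpha[\tilde w_J(\si,\si y)]|&\lesssim\si^{s-1}\jb y^{s-1}&&(|\alpha|\le s-1),\\
\norm{\p_y^\alpha[\tilde w_J(\si,\si y)]}_{L^2_y}&\lesssim\si^{|\alpha|-1}&&(|\alpha|=s,\ s+1).
\end{align*}
Let $\mathcal Y_s=\jb y^{s+1}H^{s+1}$.
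For $\Re z<s+1$, the integral in \eqref{cont} is a holomorphic family of operators $H^s\to\mathcal Y_s$ of norm $\lesssim(s+1-\Re z)^{-1}$.
Hence $S(z):H^s\to\mathcal Y_s$ is meromorphic in this half-plane, has simple poles with residues of finite rank, and tends to zero in norm as $z\to-\infty$.

{\bf Step 3: inversion of $\cL(z)+K$.}
Fix $s\ge k+2$. The operator $K$ maps $\mathcal Y_s$ boundedly into $\jb y^{-1}H^{s+1}$, which embeds compactly in $H^s$.
So $KS(z)$ is a meromorphic family of compact operators on $H^s$, with principal parts of finite rank, and $I+KS(z)$ is invertible for large negative $z$.
Under these conditions the meromorphic Fredholm theorem \cite[Theorem XIII.13]{RS} states that $(I+KS(z))^{-1}$ is meromorphic on $\Re z<s+1$.

Write $\tilde G=\sum_a\ell^a\tilde G_a$ and define
\[
\hat G(z)=\sum_a\frac{a!\,\tilde G_a}{(z-k)^{a+1}},\qquad
\phi(z)=-(I+KS(z))^{-1}KS(z)\hat G(z),\qquad
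\psi(z)=S(z)\big(\hat G(z)+\phi(z)\big).
\]
Let $\Gamma$ be a small circle about $k$, with no other pole on or inside it.
Each use of the identity $\phi=-KS(z)(\hat G+\phi)$ gains one derivative, so $\phi$ is continuous on $\Gamma$ with values in every $H^{s'}$.
Hence $\psi(z)\in\cO$ with uniform bounds on $\Gamma$, and $(\cL(z)+K)\psi(z)=\hat G(z)$. Put
\[
\Psi=\Re\frac1{2\pi i}\oint_\Gamma e^{(z-k)\ell}\psi(z)\,dz.
\]
Since $\psi$ has at most a pole of finite order at $k$, this is a polynomial in $\ell$ with coefficients in $\cO$. It solves \eqref{reduced}.
Finally, $\Box(t^{k-2}\Psi)=t^{k-4}(\tilde G-K\Psi)$ is smooth on $\HH$, so $\Psi\in\cA_{k-2}$ by Lemma~\ref{lem:ext}.

{\bf Step 4: the half-plane.}
Put $v=t^{k-1}\Phi$, $n=t^{k-2}\Psi$ and $v_0=t^{-1}P(x/t)$. With $\Omega=0$, the first two equations of \eqref{linear} read
\[
-\De_xv+t^{-2}(\om+N(x/t))v+v_0n=t^{k-3}F,\qquad\Box n-2\De_x(v_0\Re v)=t^{k-4}G.
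\]
The first can be solved for $\p_2^2v$, and then the second for $\p_2^2n$.
Prescribing $v=\p_2v=n=\p_2n=0$ on $x^2=0$ therefore determines all the normal derivatives $v^{[i]}(t,x^1)$, $n^{[i]}(t,x^1)$ recursively.
They have the form \eqref{polyhom} in the variables $(t,x^1)$, with degrees $k-1-i$ and $k-2-i$, and with powers of the logarithm bounded independently of $i$.
Each $v^{[i]}$ vanishes to infinite order at $t=0$.

Fix $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and form the Borel sum
\[
\sum_i\chi\Big(\frac{x^2}{\de_i|(t,x^1)|}\Big)\frac{(x^2)^i}{i!}\,n^{[i]}(t,x^1),
\]
and the same sum for $v$. If $\de_i\to0$ fast enough, both converge in $C^\infty(\HH)$.
The cutoffs are homogeneous, so the sums correspond to some $\Psi'\in\cA_{k-2}$ and $\Phi'\in\cS_\ell$ satisfying the Neumann condition.
After subtracting them, we may assume that $F$ and $G$ vanish to infinite order on $\p D$.
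Their even extensions then belong to the corresponding spaces on $\R^2$.
We solve the problem on $\R^2$ with $2b$ in place of $b$, and take the even part of the solution.
\end{proof}

We substitute $u=t^{-1}e^{i\theta(t)}\Phi(t,y)$, $n=t^{-2}\Psi(t,y)$ and $\Omega=t^2\theta'$ into \eqref{Z}.
Let $\gamma(x)dx$ be the Riemannian measure, and let $\De^t$ be the operator $t^2\De_g$ written in the variable $y$.
With $\p_t$ taken at fixed $y$, the system and the mass constraint become
\begin{gather}
it(t\p_t-E-1)\Phi+\De^t\Phi=(\Psi+\Omega)\Phi,\label{f1}\\
(t\p_t-E-3)(t\p_t-E-2)\Psi=\De^t(\Psi+|\Phi|^2),\label{f2}\\
\int_D|\Phi|^2\gamma(ty)\,dy=\int_DP^2\,dy.\label{f3}
\end{gather}
Taylor expansion of the metric gives $\De^t\sim\De+\sum_{i\ge1}t^i\De_i$.
Here $\De_i$ has polynomial coefficients and raises homogeneity by $i-2$. It thus preserves $\cS_\ell$ and maps $\cA_d$ into $\cA_{d+i-2}$.

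\begin{Lem}\label{lem:formal}
The system \eqref{f1}--\eqref{f3} has a formal solution
$(\Phi,\Psi,\Omega)=\sum_{k\ge0}t^k(\Phi_k,\Psi_k,\Omega_k)$
with $(\Phi_0,\Psi_0,\Omega_0)=(P,N,\om)$, $\Phi_k\in\cS_\ell$, $\Psi_k\in\cA_{k-2}$ and $\Omega_k\in\R[\ell]$.
On the half-plane, $\Phi_k$ and $\Psi_k$ satisfy the Neumann condition.
\end{Lem}

\begin{proof}
Order zero is \eqref{profile}.
At order $k\ge1$ we obtain \eqref{linear} for $(\Phi_k,\Psi_k,\Omega_k)$, with $F\in\cS_\ell$, $G\in\cA_{k-4}$ and $b\in\R[\ell]$ determined by lower orders.
Lemma~\ref{lem:linear} thus gives a formal solution with possibly complex $\Omega_k$.

Multiply \eqref{f1} by $\bar\Phi\gamma(ty)$, integrate over $D$, and take the imaginary part.
The operator $\De^t$ is symmetric for this weight, and $(t\p_t-E)\gamma(ty)=0$. So, as formal series,
\[
\frac t2\,t\p_t\int_D|\Phi|^2\gamma(ty)\,dy=(\Im\Omega)\int_D|\Phi|^2\gamma(ty)\,dy.
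\]
By \eqref{f3}, $\Im\Omega=0$.
\end{proof}

At an interior point near which $g$ is flat, we use Euclidean coordinates and take the formal solution given by \eqref{exact}. It has $\Psi_k=0$ for $k\ge1$.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
{\bf Near the blow-up points.}
Let $n_k=t^{k-2}\Psi_k(\log t,x/t)$, and put
\[
(\Phi^\flat,\Omega^\flat)=\sum_k\chi(t/\de_k)\,t^k(\Phi_k,\Omega_k),\qquad n^\flat=\sum_k\chi(\rho/\de_k)\,n_k .
\]
Recall that $n_k$ has the form \eqref{polyhom}. As in Borel's lemma, if $\de_k\to0$ fast enough, then for all $J$, $a$, $\alpha$,
\begin{equation}\label{borel}
(t\p_t)^a\Big((\Phi^\flat,\Omega^\flat)-\sum_{k\le J}t^k(\Phi_k,\Omega_k)\Big)=O(t^J),\qquad
\p_{t,x}^\alpha\Big(n^\flat-\sum_{k\le J}n_k\Big)=O(\rho^{J-2-|\alpha|}).
\end{equation}
The first bound holds in every seminorm of $\cS(D)\times\R$, and the second for bounded $\rho$.

Restoring the index $j$, choose $\theta_j$ with $\theta_j'=t^{-2}\Omega^\flat$, define $U_j$ as in (b) with $\Phi^j=\Phi^\flat$, and let $W_j=\chi_jn^\flat$.
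The cutoffs depend only on $t$ and $|x|$, so the boundary condition holds.
By Lemma~\ref{lem:formal} and \eqref{borel}, all derivatives of
\[
h_j:=\Box_gW_j-\De_g|U_j|^2
\]
are $O(\rho^J)$ for every $J$. So $h_j$ is smooth on $[0,1]\times\Sigma$ and vanishes to infinite order at $(0,x_j)$.
In $i\p_tU_j+\De_gU_j-W_jU_j$, every term has a factor that decreases rapidly in $y$.
Since $\rho=t\jb y$, and derivatives of the phase cost only powers of $t$, the same argument shows that this function is negligible.

Suppose that $x_j\in\p\Sigma$. The equation $\Box_gW_j'=-h_j$, with $W_j'=\p_2W_j'=0$ on $x^2=0$, determines a formal Taylor series in $x^2$.
Its coefficients are smooth in $(t,x^1)$, are supported in the chart, and vanish to infinite order at $(0,0)$.
We add a Borel sum $W_j'$ of this series, supported in the chart, to $W_j$.
The product $W_j'U_j$ is negligible, so the preceding properties persist.
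Now $h_j$ also vanishes to infinite order on $[0,1]\times\p\Sigma$.

{\bf The regular part.}
Let $W^\sharp=\sum_{j\ge1}W_j$ and $h=\sum_{j\ge1}h_j$.
Let $\mathcal F$ be the space of smooth functions on $\Sigma$ vanishing to infinite order at all $x_j$ and on $\p\Sigma$. It contains every $\p_t^kh(0,\cdot)$.
It is stable under $\De_g$, conjugation and products.
It is also stable under multiplication by $\p_t^kW^\sharp(0,\cdot)$, whose derivatives have at most power singularities at the $x_j$.
Hence, for any real $\zeta\in\mathcal F$, the problem
\begin{gather*}
i\p_tU_0+\De_gU_0=(W^\sharp+W_0)U_0,\qquad\Box_gW_0=\De_g|U_0|^2-h,\\
(U_0,W_0,\p_tW_0)|_{t=0}=(u^*,0,\zeta)
\end{gather*}
has a formal power series solution in $t$ with coefficients in $\mathcal F$.
Let $U_0,W_0$ be Borel sums of these series, formed with the cutoffs $\chi(t/\de_k)$.
They are smooth on $[0,1]\times\Sigma$, vanish to infinite order at the points $(0,x_j)$ and on $[0,1]\times\p\Sigma$, and solve the two equations up to negligible errors.

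Set $W=W^\sharp+W_0$.
For $j\ge1$ the products $W_0U_j$ and $\bar U_0U_j$ are negligible, again because $\rho=t\jb y$.
As the charts are disjoint, (a) follows. Properties (b) and (c) follow from \eqref{polyhom} and \eqref{borel}.

In the closed and Neumann cases, $\frac{d^2}{dt^2}\int W^\sharp=\int h$ is bounded, so $\int W^\sharp_t$ has a limit at $t=0$. We choose $\zeta$ so that $\int\zeta$ cancels this limit.
In the flat case $W(0,\cdot)=0$, because $|t^{-2}N_j(x/t)|\lesssim t|x|^{-3}$. This proves (d).
\end{proof}

\section{Modified Energy}\label{sec:energy}

From now on $\De$ is again the Laplace--Beltrami operator.
Fix a smooth function $\kappa_0$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.
For small $\tau>0$ put $\kappa(t)=\kappa_0(t/\tau)$, and consider
\begin{equation}\label{trunc}
\left\{
\begin{aligned}
&i\p_tf+\De f=\Pi\big[(W+\eta)f+\eta U-\kappa r_S\big],\\
&\Box\eta=\Pi\big[\De\big(2\Re(\bar Uf)+|f|^2\big)-\kappa r_W\big],\\
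&f=\eta=0\quad\text{for }t\le\tau,
\end{aligned}
\right.
\end{equation}
with the boundary condition.
Here $\Pi$ is either the identity or the projection $\Pi_L$ onto the first $L$ real eigenfunctions of $-\De$. In the latter case $f$ and $\eta$ lie in the range of $\Pi_L$.
The functions $\kappa r_S$ and $\kappa r_W$ are negligible uniformly in $\tau$.
Unless stated otherwise, constants, including those in $O(t^\infty)$, do not depend on $\tau$ or $L$.

Take cutoffs $0\le\tilde\chi_j\le1$ with disjoint supports, equal to $1$ on the support of $\chi_j$, and define the local frequency
\[
\mu(t,x)=t^{-2}+\sum_{j=1}^p\tilde\chi_j(x)\big(\theta_j'(t)-t^{-2}\big).
\]
For small $t$, Proposition~\ref{prop:approx} gives
\begin{equation}\label{bounds}
\begin{gathered}
\mu\sim t^{-2},\qquad|\nabla\mu|+|W|\lesssim t^{-2},\qquad|\mu_t|+|W_t|\lesssim t^{-3},\\
\norm{\nabla^aU_j}_{L^\infty}\lesssim t^{-1-a},\qquad\norm{\p_tU_j-i\mu U_j}_{L^\infty}\lesssim t^{-2}\qquad(0\le j\le p),\\
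\norm{U_j}\sim1,\qquad\norm{(-\De+W+\mu)U_j}\lesssim t^{-1}\qquad(1\le j\le p).
\end{gathered}
\end{equation}
The last bound uses $(-\De+W+\mu)U_j=i(\p_tU_j-i\mu U_j)-r_j$.
We write $\norm w_t^2=\norm{\nabla w}^2+t^{-2}\norm w^2$.

\begin{Lem}\label{lem:coer}
There are $c,C>0$ such that, for small $t$ and all $w\in H^1(\Sigma)$,
\[
\mathcal Q(w):=\int|\nabla w|^2+(W+\mu)|w|^2\ \ge\ c\norm w_t^2-Ct^{-2}\sum_{j=1}^p|\ip w{U_j}|^2.
\]
\end{Lem}

\begin{proof}
Choose real $\zeta_0,\dots,\zeta_p$ with $\sum\zeta_j^2=1$ and $|\nabla\zeta_j|\lesssim t^{-1/2}$, such that for $j\ge1$ the function $\zeta_j$ equals $1$ on $B(x_j,\sqrt t)$ and vanishes outside $B(x_j,2\sqrt t)$. Then
\[
\mathcal Q(w)=\sum_j\mathcal Q(\zeta_jw)+O(t)\norm w_t^2,\qquad\sum_j\norm{\zeta_jw}_t^2\ge\norm w_t^2.
\]
On the support of $\zeta_0$ we have $|W|\lesssim t^{-1}$, so $\mathcal Q(\zeta_0w)\gtrsim\norm{\zeta_0w}_t^2$.
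On the support of $\zeta_j$, $j\ge1$, the metric is Euclidean up to $o(1)$, and $W+\mu=t^{-2}(N_j(x/t)+\om_j+o(1))$. Moreover,
\[
\Big|\int_{D_j}\zeta_jw\,t^{-1}P_j(x/t)\,dx\Big|=|\ip w{U_j}|+o(1)\norm w .
\]
It remains to apply \eqref{Hcoer} to $(\zeta_jw)(ty)$ and sum over $j$.
\end{proof}

Let $(f,\eta)$ be a smooth solution of \eqref{trunc} with $\Pi=I$.
The potential $\eta$ rotates the phase of each bubble, and we take this rotation out of the error. Define real functions $\beta_j$ by
\begin{equation}\label{beta}
\beta_j'=-\norm{U_j}^{-2}\int\eta|U_j|^2,\qquad\beta_j(\tau)=0\qquad(1\le j\le p),
\end{equation}
and let $\beta_0=0$. Set
\[
A_j=e^{i\beta_j}U_j,\qquad A=\sum_{j=0}^pA_j,\qquad w=U+f-A,\qquad q=2\Re(\bar Aw)+|w|^2 .
\]
Then \eqref{trunc} becomes
\begin{equation}\label{weq}
iw_t=Z+F,\qquad\eta_{tt}=\De(\eta+q)+s_2,
\end{equation}
where
\begin{gather*}
Z=-\De w+(W+\eta)w+\eta A,\qquad F=\sum_{j=1}^p\beta_j'A_j+s_1,\\
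s_1=(1-\kappa)r_S-\sum_{j=0}^pe^{i\beta_j}r_j,\qquad s_2=(1-\kappa)r_W-\big(\Box W-\De|A|^2\big).
\end{gather*}
By Proposition~\ref{prop:approx}\,(a), $\norm{s_1}_{C^1(\Sigma)}+\norm{s_2}=O(t^\infty)$ whatever the values of the $\beta_j$. In the Dirichlet case $s_1=0$ on $\p\Sigma$.

We measure the error by
\[
X^2=\norm w_t^2+\norm\eta^2+\norm{\eta_t}_{H^{-1}}^2+t^{-2}\norm\eta_{H^{-1}}^2 .
\]
If $X\le1$, then \eqref{bounds} and the Gagliardo--Nirenberg inequality give
\begin{equation}\label{basic}
\norm w\le tX,\qquad\norm w_{L^4}^2\lesssim tX^2,\qquad\norm q\lesssim X,\qquad|\beta_j'|\lesssim t^{-1}X .
\end{equation}
With $c_j=\ip w{A_j}$ and a large constant $\Lambda$, the modified energy is
\begin{align*}
\cE&=\cH+\Lambda t^{-2}\Big(\norm\eta_{H^{-1}}^2+\sum_{j=1}^p|c_j|^2\Big),\\
\cH&=\mathcal Q(w)+\int\eta q+\frac12\norm\eta^2+\frac12\norm{\eta_t}_{H^{-1}}^2 .
\end{align*}
The coupling $\int\eta q$ is as large as the other terms of $\cH$, which need not be positive.
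The weak norm of $\eta$ restores positivity, and its time derivative costs only a factor $t^{-1}$.

\begin{Lem}\label{lem:equiv}
If $\Lambda$ is fixed large enough, then $\cE\sim X^2$ whenever $t$ is small and $X\le1$.
\end{Lem}

\begin{proof}
By \eqref{bounds} and \eqref{basic},
\[
\Big|\int\eta q\Big|\le2\norm\eta_{H^{-1}}\norm{\bar Aw}_{H^1}+\norm\eta\norm w_{L^4}^2\lesssim t^{-1}\norm\eta_{H^{-1}}\norm w_t+tX^2 .
\]
Lemma~\ref{lem:coer} and Young's inequality give the lower bound. The upper bound follows from the same estimate and $|c_j|\lesssim tX$.
\end{proof}

\begin{Prop}\label{prop:energy}
If $t$ is small and $X\le1$, then $\cE'\le C_0t^{-1}\cE+O(t^\infty)$.
\end{Prop}

\begin{proof}
{\bf The derivative of $\cH$.}
Write the wave equation as $\eta_{tt}=-(1-\De)(\eta+q)+\eta+q+s_2$. The terms $\ip{\eta+q}{\eta_t}$ cancel, and we obtain
\[
\cH'=\int(W_t+\mu_t)|w|^2+2\Re\int\eta A_t\bar w+2\Re\ip{Z+\mu w}{w_t}+\ip{\eta+q+s_2}{(1-\De)^{-1}\eta_t}.
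\]
We insert $w_t=-i(Z+F)$ and use
\[
\Re\ip{Z+\mu w}{-iZ}=\Im\int\mu\bar wZ=\Im\int\bar w\nabla\mu\cdot\nabla w-\Re\int i\mu\eta A\bar w .
\]
This gives
\begin{equation}\label{dH}
\begin{split}
\cH'={}&\int(W_t+\mu_t)|w|^2+2\Im\int\bar w\nabla\mu\cdot\nabla w+2\Re\int\eta(A_t-i\mu A)\bar w\\
&+\ip{\eta+q+s_2}{(1-\De)^{-1}\eta_t}-2\Im\ip{Z+\mu w}{F}.
\end{split}
\end{equation}
By \eqref{bounds} and \eqref{basic}, $\norm{A_t-i\mu A}_{L^\infty}\lesssim t^{-2}$, and each term on the first line is $O(t^{-1}X^2)$.
The fourth term is $O(X^2)+O(t^\infty)$.
In the last term, the contribution of $s_1$ is $O(t^\infty)$ after one integration by parts.
For the rest of $F$, we write
\[
\Im\ip{Z+\mu w}{A_j}=\Im\ip{w}{(-\De+W+\mu)A_j}+\Im\ip{\eta w}{A_j}+\Im\ip{\eta A}{A_j}.
\]
The first two terms on the right are $O(X)$. The third is $O(t^\infty)$, because $\eta|A_j|^2$ is real and $A_i\bar A_j=O(t^\infty)$ for $i\ne j$.
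Since $|\beta_j'|\lesssim t^{-1}X$, we conclude that $\cH'\lesssim t^{-1}X^2+O(t^\infty)$.

{\bf The derivative of the correction.}
We have $i\p_tA_j=(-\De+W)A_j+e^{i\beta_j}r_j-\beta_j'A_j$. Since $-\De+W$ is symmetric,
\[
ic_j'=\ip{\eta w}{A_j}+\Big\langle\eta A+\sum_{i=1}^p\beta_i'A_i,\ A_j\Big\rangle+\beta_j'c_j+O(t^\infty).
\]
The second term is $O(t^\infty)$ by the choice \eqref{beta}. The first and third are $O(X^2)$.
As $|c_j|\lesssim tX$, it follows that
\[
\frac d{dt}\big(t^{-2}|c_j|^2\big)\le2t^{-2}|c_j||c_j'|\lesssim t^{-1}X^3+O(t^\infty).
\]
Also,
\[
\frac d{dt}\big(t^{-2}\norm\eta_{H^{-1}}^2\big)\le2t^{-2}\norm\eta_{H^{-1}}\norm{\eta_t}_{H^{-1}}\le2t^{-1}X^2 .
\]
We add these estimates and use Lemma~\ref{lem:equiv}.
\end{proof}

\begin{Cor}\label{cor:low}
There is $T_1>0$, independent of $\tau$, such that every smooth solution of \eqref{trunc} with $\Pi=I$ on $[\tau,T')$, $T'\le T_1$, satisfies $\norm f+\norm\eta=O(t^\infty)$, uniformly in $\tau$ and $T'$.
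\end{Cor}

\begin{proof}
We have $\cE(\tau)=0$. As long as $X\le1$, Proposition~\ref{prop:energy} gives, for every $J>C_0$,
\[
X(t)^2\lesssim\cE(t)\le C_Jt^{C_0}\int_0^ts^{J-C_0}\,ds\le C_Jt^{J+1}.
\]
Fix one such $J$, and choose $T_1$ so that this bound implies $X\le1/2$.
By continuity, $X\le1$ holds on all of $[\tau,T')$, and so $X=O(t^\infty)$.
Then $\beta_j=O(t^\infty)$ by \eqref{basic}, and the claim follows from $f=w+\sum_j(e^{i\beta_j}-1)U_j$.
\end{proof}

We turn to higher derivatives. Write $f^{(k)}=\p_t^kf$, $\eta^{(k)}=\p_t^k\eta$, and
\begin{gather*}
\cM_k=\sum_{i\le k}\big(\norm{f^{(i)}}+\norm{\eta^{(i)}}\big)+\sum_{i<k}\big(\norm{f^{(i)}}_{H^2}+\norm{\eta^{(i)}}_{H^1}\big)\qquad(k\ge0),\\
Y_k^2=\norm{f^{(k)}}^2+\norm{\eta^{(k)}}^2+\norm{\nabla\eta^{(k-1)}}^2\qquad(k\ge1).
\end{gather*}

\begin{Lem}\label{lem:high}
Let $(f,\eta)$ be a smooth solution of \eqref{trunc}, with $\Pi=I$ or $\Pi=\Pi_L$, and suppose that $\cM_1\le1$. Then, for $k\ge1$,
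\[
\cM_k\lesssim Y_k+R_k,\qquad(Y_k^2)'\lesssim t^{-1}Y_k^2+R_k^2,
\]
where $R_k=t^{-C_k}(\cM_{k-1}+\cM_{k-1}^2)+O(t^\infty)$ for some constant $C_k$.
\end{Lem}

\begin{proof}
We allow $C_k$ to increase from line to line.
We use that every derivative of $U$ and $W$ is bounded by a negative power of $t$, and that $H^2\subset L^\infty$ is an algebra.

Apply $\p_t^{k-1}$ to the first equation.
Every term on the right is $O(R_k)$ in $L^2$, except possibly $\eta f^{(k-1)}$. For any $\de>0$ this term satisfies
\[
\norm{\eta f^{(k-1)}}\lesssim\norm\eta_{H^1}\norm{f^{(k-1)}}_{H^1}\le\de\norm{f^{(k-1)}}_{H^2}+C_\de\cM_{k-1}.
\]
The elliptic estimate gives $\norm{f^{(k-1)}}_{H^2}\lesssim Y_k+R_k$, and hence the first claim.

Now apply $\p_t^k$ to the first equation, pair with $f^{(k)}$, and take the imaginary part.
The terms $\De f^{(k)}$ and $(W+\eta)f^{(k)}$ drop out.
The only other terms not bounded by $R_k$ are $\eta^{(k)}(U+f)$ and, if $k\ge2$, $k\eta_tf^{(k-1)}$.
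Their $L^2$ norms are $\lesssim t^{-1}Y_k$ and $\lesssim\norm{f^{(k-1)}}_{H^2}$ respectively.

Finally, apply $\p_t^{k-1}$ to the second equation and pair with $\eta^{(k)}$. By \eqref{bounds} and interpolation,
\begin{align*}
\norm{\p_t^{k-1}\big(2\Re(\bar Uf)+|f|^2\big)}_{H^2}&\lesssim t^{-1}\norm{f^{(k-1)}}_{H^2}+t^{-2}\norm{f^{(k-1)}}_{H^1}+R_k\\
&\lesssim t^{-1}\norm{f^{(k-1)}}_{H^2}+R_k\lesssim t^{-1}Y_k+R_k .
\end{align*}
Altogether $(Y_k^2)'\lesssim Y_k(t^{-1}Y_k+R_k)$, which implies the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pert}]
Consider first a smooth solution with $\Pi=I$ and $\cM_1\le1$ on $[\tau,T')$, $T'\le T_1$.
Corollary~\ref{cor:low} gives $\cM_0=O(t^\infty)$, and $Y_k(\tau)=0$ for all $k$.
Integrating the inequality of Lemma~\ref{lem:high} as in the proof of Corollary~\ref{cor:low}, we obtain by induction
\begin{equation}\label{flat}
\cM_k=O(t^\infty)\quad\text{for every }k,\text{ uniformly in }\tau\text{ and }T'.
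\end{equation}
Fix $T\le T_1$, independent of $\tau$, so that \eqref{flat} implies $\cM_1\le1/2$ for $t\le T$.

Now fix $\tau<T$. For $\Pi=\Pi_L$, \eqref{trunc} is an ordinary differential equation.
Let $[\tau,T_L]$ be the largest subinterval of $[\tau,T]$ on which its solution $(f_L,\eta_L)$ satisfies $\cM_1\le1$.
By Lemma~\ref{lem:high} and induction, every $\cM_k$ is bounded there by a constant that depends on $\tau$ but not on $L$.
In particular $\cM_1$ is Lipschitz, uniformly in $L$. So along a subsequence, $T_L\to T_*\in(\tau,T]$.

The second equation shows that all time derivatives of $\eta_L$ are also bounded in $H^2$.
By the Arzel\`a--Ascoli theorem, a further subsequence converges with all its time derivatives in $H^{3/2}\times H^{3/2}$, locally uniformly on $[\tau,T_*)$.
The first equation then shows that $f_L$ converges in $H^2$.
The limit solves \eqref{trunc} with $\Pi=I$, satisfies the boundary condition, and has $\cM_1\le1$.
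It is also smooth. Indeed, if all time derivatives of $f$ and $\eta$ lie in $H^s$, $s\ge2$, then elliptic regularity puts first those of $f$ and then those of $\eta$ in $H^{s+2}$.
Hence the limit has $\cM_1\le1/2$ on $[\tau,T_*)$.
If $T_*<T$, this contradicts $\cM_1(T_L)=1$ and the uniform Lipschitz bound. So $T_*=T$.

The same elliptic estimates, combined with \eqref{flat}, show that these solutions are negligible uniformly in $\tau$.
As $\tau\to0$, a subsequence converges in $C^\infty_{\rm loc}((0,T)\times\Sigma)$ to a negligible solution of \eqref{pert}.
We finish by decreasing $T$ slightly.
\end{proof}

\section{$L^2$ concentration and optimality of the masses}\label{sec:conc}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Let $B$ be a small coordinate disc or half-disc centered at $x_0$, in a chart as in Section~\ref{sec:form}.
All norms below are taken over $B$. Put $F(t)=\norm{\nabla u(t)}$ and $m_*=m_*(x_0)$.
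The solution is smooth up to $t=0$ away from $x_0$, so $F$ is unbounded.
For the same reason the mass flux through each small circle about $x_0$ is bounded, so the limits defining $m$ exist.

Integrating in $x^2$ from $0$, we find a smooth vector field $v(T)$ on $\overline B$, tangent to $\p\Sigma$, with $\dv v(T)=-n_t(T)$.
Define $v(t)$ by $v_t=-\nabla(n+|u|^2)$.
Then $n_t+\dv v=0$, and $v$ is tangent to $\p\Sigma$ and smooth up to $t=0$ away from $x_0$. The local energy identity is
\[
\p_t\Big(|\nabla u|^2+n|u|^2+\frac{n^2+|v|^2}2\Big)=\dv\big(2\Re(\bar u_t\nabla u)-(n+|u|^2)v\big).
\]
The flux vanishes on $\p\Sigma$ and is bounded on the rest of $\p B$. Therefore
\begin{equation}\label{locE}
F^2-\frac12\norm u_{L^4}^4+\frac12\norm{n+|u|^2}^2+\frac12\norm v^2=O(1).
\end{equation}

On $\R^2$ we have the sharp inequality $\norm\phi_{L^4}^4\le2M_Q^{-1}\norm\phi^2\norm{\nabla\phi}^2$ of Weinstein \cite{We83}.
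By reflection, it holds on the half-plane with $M_Q/2$ in place of $M_Q$.
We apply it to $u$ cut off to a very small ball about $x_0$.
There the metric is almost Euclidean, and for small $t$ the mass is almost $m$.
Since $u$ and $\nabla u$ are bounded where the cutoff differs from $1$, we get
\begin{equation}\label{locGN}
\norm u_{L^4}^4\le\Big(\frac{2m}{m_*}+\de\Big)F^2+C_\de\qquad\text{for every }\de>0.
\end{equation}
As $F$ is unbounded, \eqref{locE} and \eqref{locGN} imply $m\ge m_*$.

Suppose now that $m=m_*$ and $F\lesssim t^{-1}$. By \eqref{locE} and \eqref{locGN},
\begin{equation}\label{small}
\norm{n+|u|^2}+\norm v\le\de F+C_\de\qquad\text{for every }\de>0,
\end{equation}
and $\norm u_{L^4}^4/F^2\to2$ along any sequence of times on which $F\to\infty$.
Choose $t_k\to0$ with $F_k:=F(t_k)\to\infty$.
Let $s_k$ be the largest time less than $t_k$ at which $F=2F_k$.
Then $F\le2F_k$ on $[s_k,t_k]$, so $\norm v=o(F_k)$ uniformly on this interval.

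Fix a cutoff $0\le\chi\le1$ which equals $1$ near $x_0$ and vanishes near the circular part of $\p B$. For a large constant $\Lambda$, let
\[
\phi_k=\chi\min\big(|u(s_k)|,\Lambda F_k\big)^2 .
\]
Then $\norm{\nabla\phi_k}\lesssim\Lambda F_k^2$. The Gagliardo--Nirenberg inequality gives
\[
\norm{\phi_k-|u(s_k)|^2}^2\lesssim1+(\Lambda F_k)^{-2}\norm{u(s_k)}_{L^6}^6\lesssim1+\Lambda^{-2}F_k^2 .
\]
Moreover $\norm{|u(s_k)|^2}=(\sqrt8+o(1))F_k$, and $\norm{n(t_k)}=(\sqrt2+o(1))F_k$ by \eqref{small}.
Using \eqref{small} at $s_k$ and the Cauchy--Schwarz inequality at $t_k$, we find
\[
\int n(s_k)\phi_k=-\big(8+O(\Lambda^{-1})+o(1)\big)F_k^2,\qquad
\Big|\int n(t_k)\phi_k\Big|\le\big(4+O(\Lambda^{-1})+o(1)\big)F_k^2 .
\]
On the other hand, $t_kF_k$ is bounded, so
\[
\Big|\int\big(n(t_k)-n(s_k)\big)\phi_k\Big|=\Big|\int_{s_k}^{t_k}\!\!\int v\cdot\nabla\phi_k\Big|\le t_k\,o(F_k)\,\Lambda F_k^2=o(F_k^2).
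\]
For fixed large $\Lambda$ these estimates are incompatible. Hence $m>m_*$.
\end{proof}

Corollary~\ref{cor:iff} follows by combining Theorem~\ref{thm:main} with Theorem~\ref{thm:conc}, applied at each $x_j$.

\appendix
\section{Proof of Proposition~\ref{prop:profile}}

The reduction to one equation, the continuation from $Q$ and the identity \eqref{poho} below follow Glangetas and Merle \cite{GM1}.

Write $\si=|y|^2$, $\varrho(\si)=P(y)^2$ and $V=V(\si)$. We solve
\begin{equation}\label{ode}
-\De P+P=VP,\qquad(\ep\si-1)V'+\tfrac32\ep V=-\varrho'.
\end{equation}
The second equation is equivalent to
\begin{equation}\label{vec}
(\ep|y|^2-1)\nabla V+3\ep yV=-\nabla(P^2),
\end{equation}
whose divergence is $\ep(E+3)(E+2)V=\De(V-P^2)$.
Thus, if $\ep>0$ and $\om=1/\ep$, the pair $\big(\sqrt\om P(\sqrt\om y),-\om V(\om|y|^2)\big)$ solves \eqref{profile} and has the same mass as $P$.

{\bf A fixed point problem.}
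Let $\cX$ be the space of real radial $C^1$ functions with $\norm P_{\cX}=\sup e^{|y|/2}(|P|+|\nabla P|)<\infty$.
For $\ep\ge0$ and $P\in\cX$, put
\[
V_\ep[P](\si)=-\int_0^\infty a^{1/2}\varrho'(s+a\si)\,ds,\qquad a=(1-\ep s)_+ .
\]
The integrand is bounded by
\[
\norm P_{\cX}^2\,s^{-1/2}e^{-\sqrt s/2}\,a^{1/2}e^{-\sqrt{a\si}/2}\lesssim\norm P_{\cX}^2\,s^{-1/2}e^{-\sqrt s/2}\jb y^{-1}.
\]
Hence $|V_\ep[P]|\lesssim\norm P_{\cX}^2\jb y^{-1}$, uniformly in $\ep$. By dominated convergence and this decay, $(\ep,P)\mapsto V_\ep[P]$ is continuous into $L^\infty$.
The kernel of $(1-\De)^{-1}$ and its gradient are integrable against $e^{3|y|/4}$.
The extra decay $\jb y^{-1}$ and local elliptic estimates then show that
\[
\cT_\ep(P)=(1-\De)^{-1}\big(V_\ep[P]P\big)
\]
defines a continuous compact map $[0,\infty)\times\cX\to\cX$, with $\norm{\cT_\ep(P)}_{\cX}\lesssim\norm P_{\cX}^3$.

Let $P=\cT_\ep(P)$ and $V=V_\ep[P]$. If $\ep=0$, then $V=P^2$. If $\ep>0$, then
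\[
V(\si)=-\ep^{-1}\int_0^1a^{1/2}\varrho'\big(\ep^{-1}+a(\si-\ep^{-1})\big)\,da .
\]
This formula loses one derivative and the equation for $P$ gains two, so $P$ and $V$ are smooth for $y\ne0$.
Integration by parts in $a$ gives the second equation of \eqref{ode}.
Smoothness at $y=0$ follows from \eqref{vec} and elliptic regularity.
For $\si>1/\ep$ we have $((\ep\si-1)^{3/2}V)'=-(\ep\si-1)^{1/2}\varrho'$, so $V=O(|y|^{-3})$.
Differentiating \eqref{ode} now shows that $P\in\cS$.
It remains to find a positive fixed point with $\ep>0$ and $\norm P^2=m$.

{\bf A priori bounds.}
Let $P\ne0$ be a fixed point with $\norm P^2\le m$.
Multiply the first equation of \eqref{ode} by $EP$ and integrate. Then use the second equation and integrate by parts. This gives
\begin{equation}\label{poho}
\norm P^2=-\pi\int_0^\infty\si V\varrho'\,d\si=\frac12\int_{\R^2}(1+\ep|y|^2)V^2\,dy .
\end{equation}
From $\norm P_{H^1}^2=\int VP^2\lesssim\norm V_{L^{4/3}}\norm P_{H^1}^2$ and H\"older's inequality, we obtain $1\lesssim\norm V_{L^{4/3}}\lesssim m^{1/2}\ep^{-1/4}$. So $\ep$ is bounded.

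By \eqref{poho}, $V$ is bounded in $L^2$.
Since $\int VP^2\lesssim\norm V\norm P\norm P_{H^1}$, the function $P$ is bounded in $H^1$, and then in $W^{2,3/2}\subset L^\infty$.
Let $\phi=e^{\frac34\min(|y|,R')}P$, and test the equation with $e^{\frac32\min(|y|,R')}P$.
With the radial estimate $|\phi(y)|\lesssim|y|^{-1/2}\norm\phi_{H^1}$ on $|y|\ge R$, this gives
\[
\norm{\nabla\phi}^2+\tfrac7{16}\norm\phi^2\le\int V\phi^2\le C_R+CR^{-1/2}\norm\phi_{H^1}^2 .
\]
Fix $R$ large and let $R'\to\infty$. We get $|P|\lesssim e^{-3|y|/4}$. Finally, the identities
\[
r\p_rP=\int_0^r(1-V)P\,r'dr'=-\int_r^\infty(1-V)P\,r'dr'
\]
and the Cauchy--Schwarz inequality bound $e^{r/2}\p_rP$.
Thus $\ep+\norm P_{\cX}\le C(m)$.

{\bf The degree argument.}
Suppose that no positive fixed point has mass $m$, and let
\[
\mathcal K=\{(\ep,P):\ \ep\ge0,\ P=\cT_\ep(P),\ P>0,\ \norm P^2<m\}.
\]
By the a priori bounds, $\mathcal K$ is relatively compact.
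A limit of its elements is a nonnegative fixed point, and it is nonzero because of the cubic bound on $\cT_\ep$.
It is positive by the strong maximum principle, and by assumption its mass is less than $m$. So $\mathcal K$ is compact.

Any fixed point sufficiently close to $\mathcal K$ belongs to $\mathcal K$.
Indeed, it is positive on a large ball outside which $|V|\le1/2$, and the maximum principle makes it positive outside that ball.
So $\mathcal K$ has a bounded open neighborhood $\mathcal U$ in $[0,\infty)\times\cX$ whose closure contains no other fixed point.
By homotopy invariance, the Leray--Schauder degree of $I-\cT_\ep$ on the slice $\mathcal U_\ep$ does not depend on $\ep$. It is $0$ for large $\ep$.

For $\ep=0$, the only positive radial fixed point is $Q$ \cite{Kw}, and $(0,Q)\in\mathcal K$ because $m>M_Q$.
The operator $-\De+1-3Q^2$ has no radial kernel \cite{We85,Kw}, so the degree at $\ep=0$ is $\pm1$.
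This contradiction shows that there is a positive fixed point of mass $m$. It is not $Q$, so it has $\ep>0$. \qed

\end{document}
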